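\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\title[Trapezoids without the wave trace]{The Neumann isospectral problem for trapezoids without the wave trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{isospectral; trapezoid; heat invariants; resolvent trace; Green's function of a wedge}

\begin{document}

\begin{abstract}
Hezari, Lu and Rowlett proved that the Neumann spectrum distinguishes non-obtuse trapezoids from one another. We give an elementary proof. In place of the singularities of the wave trace, we use the first exponentially small term in the regularized trace of $(\Delta+k^2)^{-1}$ as $k\to+\infty$. This term is computed from the classical Green's function of a wedge by Green's formula and Laplace's method. No propagation of singularities, Fourier integral operator or diffractive trace formula is needed.
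\end{abstract}

\maketitle

\section{Introduction}

We give an elementary proof of the following theorem of Hezari, Lu and Rowlett \cite{HLR1}. As in their paper, the base angles of a trapezoid are at most $\pi/2$ by definition.

\begin{theorem}\label{th:main}
Two trapezoids whose Neumann Laplacians have the same eigenvalues, counted with multiplicity, are congruent.
\end{theorem}

A trapezoid depends on four parameters, and the heat coefficients supply only three numbers. We find the missing information in the regularized trace of $(\Delta+k^2)^{-1}$ for large real $k$. This trace is a polynomial in $1/k$ plus an exponentially small remainder. The leading term of the remainder, together with the heat coefficients, determines the trapezoid.

Two things make the remainder easy to compute. First, for real $k$ a path of length $\rho$ carries the weight $e^{-k\rho}$. Long paths can therefore be discarded by taking absolute values, whether or not they are geodesics. Second, we approximate the Green's function of the trapezoid by an alternating sum of Green's functions of wedges and half-planes, and one application of Green's formula makes the error in the trace quadratic. This is accurate enough to detect an orbit that is diffracted twice, although no parametrix for repeated diffraction is ever built. Apart from textbook analysis we quote only two facts: the first three heat coefficients of a polygon, and the formula of Macdonald and Carslaw for the Green's function of a wedge.

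The geometric quantities we recover, and the division into cases, are those of \cite{HLR1}. What is new is the proof that the spectrum determines them. We also reduce the calculus argument that recovers the angles to a few lines.

\section{Background}

Kac \cite{Ka} asked whether the spectrum determines a planar domain, and Gordon, Webb and Wolpert \cite{GWW} found non-convex polygons for which it does not. Within small families of polygons the answer can be positive. Durso \cite{Du} settled the case of triangles with the wave trace, and Grieser and Maronna \cite{GM} later showed that the heat coefficients suffice there. Lu and Rowlett \cite{LR} treated parallelograms and acute trapezoids.

The proof of Theorem \ref{th:main} in \cite{HLR1} doubles the trapezoid to a flat surface with cone points. It then uses the Poisson relation on such surfaces, Hillairet's trace formulas for diffractive orbits and for cylinders of orbits, and his description of the Cheeger--Taylor propagator as a Fourier integral operator \cite{CT,Hi}. The sequel \cite{HLR2} covers both the Dirichlet and the Neumann condition, using the same machinery and more orbits. These are the only earlier proofs we know. We do not consider the Dirichlet condition here.

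Green's functions at large real $k$ are a classical route to heat invariants; see Stewartson and Waechter \cite{SW}. The idea that the exponentially small terms reflect short closed orbits appears in Berry and Howls \cite{BH}. For polygons, exponential bounds on the remainder of the heat trace are given in \cite{vdBS} and, for the Neumann condition, in \cite{Ma}. M{\aa}rdby and Rowlett \cite{MR} showed that for integrable polygons the sharp exponent is governed by the shortest closed geodesic, and conjectured the same for convex polygons. Our alternating sum is modeled on the Brianchon--Gram relation for convex polytopes, and the quadratic error is the familiar gain in a variational approximation.

The spectral invariants are stated in \S\ref{s:inv} and computed in \S\ref{s:proofprop}. The trapezoid is reconstructed from them in \S\ref{s:proofmain}.

\section{Spectral invariants of trapezoids}\label{s:inv}

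\begin{defn}
By a \emph{trapezoid} $T$ we mean a convex quadrilateral with a \emph{top} of length $b$ parallel to a \emph{base} of length $B\ge b$, whose angles at the base satisfy $0<\beta\le\alpha\le\pi/2$. The remaining sides are its \emph{legs}. We write $h$, $A$ and $L$ for its height, area and perimeter.
\end{defn}

We encode the angles by
\[
u_1=\frac{\alpha}{\pi-\alpha},\qquad u_2=\frac{\beta}{\pi-\beta},\qquad 0<u_2\le u_1\le 1 .
\]
The Laplacian $\Delta$ is taken non-negative, and $\lambda_n$ are its Neumann eigenvalues on $T$.

\subsection{The heat trace invariants}
For a polygon with interior angles $\theta_j$,
\[
\sum_n e^{-t\lambda_n}=\frac{A}{4\pi t}+\frac{L}{8\sqrt{\pi t}}+\sum_j\frac{\pi^2-\theta_j^2}{24\pi\theta_j}+o(1),\qquad t\downarrow0;
\]
see for instance \cite{NRS}. For a trapezoid the constant term equals $(q+2)/24$, where
\[
q=u_1+\frac1{u_1}+u_2+\frac1{u_2}.
\]
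This gives the following.

\begin{prop}\label{p:heat}
The Neumann spectrum of a trapezoid determines $A$, $L$ and $q$.
\end{prop}

\subsection{The resolvent trace invariants}
For $k>0$ let $g(r)=\frac1{2\pi}K_0(kr)$, so that $g(x,y):=g(|x-y|)$ is the kernel of $(\Delta+k^2)^{-1}$ on $\R^2$. Let $G_T$ be the kernel of $(\Delta+k^2)^{-1}$ on $T$ with the Neumann condition. The difference $G_T-g$ is smooth in the interior, and we put
\[
N(k)=\int_T(G_T-g)(x,x)\,dx .
\]
For $0<u<1$ we also define the positive function
\[
D(u)=4(1+u)\tan\frac{\pi u}{2}.
\]

\begin{prop}\label{p:key}
If $T$ is not a rectangle, then $N(k)=\frac{L}{8k}+\frac{c}{k^2}+R(k)$, where $c$ is a constant and, as $k\to+\infty$,
\[
R(k)\sim
\begin{cases}
\dfrac{b\sqrt h}{2\sqrt\pi}\;k^{-1/2}e^{-2kh} & \text{if } h\le b,\\[2.5ex]
\dfrac{D(u_2)\sqrt b}{8\sqrt\pi}\;k^{-3/2}e^{-2kb} & \text{if } b<h \text{ and } \alpha=\pi/2,\\[2.5ex]
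\dfrac{D(u_1)D(u_2)}{32\pi}\;k^{-2}e^{-2kb} & \text{if } b<h \text{ and } \alpha<\pi/2.
\end{cases}
\]
\end{prop}

\begin{cor}\label{c:inv}
The Neumann spectrum of a non-rectangular trapezoid determines which of these three cases holds. It determines $h$ and $b$ in the first case, $b$ in the second, and $b$ and $D(u_1)D(u_2)$ in the third.
\end{cor}

\begin{proof}
The difference of the resolvents at $k$ and $k'$ is a product of two Hilbert--Schmidt operators, so its trace is the integral of its kernel over the diagonal. The difference of the free kernels equals $\frac1{2\pi}\log(k'/k)$ on the diagonal. Hence
\[
N(k)-N(k')=\sum_n\Big(\frac1{\lambda_n+k^2}-\frac1{\lambda_n+k'^2}\Big)-\frac{A}{2\pi}\log\frac{k'}{k}.
\]
Letting $k'\to\infty$, we see that the spectrum determines $N$, and therefore $c$ and $R$. From $R$ we read off in turn the exponential rate, the power of $k$ and the coefficient.
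\end{proof}

\begin{remark}
The product $D(u_1)D(u_2)$ is $16\pi^2$ times the wave invariant $C_{\alpha,\beta}$ of \cite{HLR1}.
\end{remark}

\section{Proof of Proposition \ref{p:key}}\label{s:proofprop}

Throughout this section $\beta<\pi/2$ and $k\to+\infty$. We write $F\lesssim F'$ if $|F|\le CF'$ with $C$ independent of $k$ and of the points involved.

Let $e_0$ be the top, $e_1$ and $e_2$ the legs at $\alpha$ and $\beta$, and $e_3$ the base, so that $e_j$ is opposite to $e_{3-j}$. Choose coordinates $(X,Y)$ in which $e_0$ meets $e_1$ at $V_1=(0,0)$ and $e_2$ at $V_2=(b,0)$, and $e_3\subset\{Y=h\}$. Let $\Lambda_j$ be the line containing $e_j$, and $H_j\supset T$ the closed half-plane it bounds. For adjacent sides, $W_{ij}=H_i\cap H_j$ is a wedge. We write the Neumann Green's functions of $H_j$ and $W_{ij}$ as
\[
G_j=g+g_j,\qquad G_{ij}=g+g_i+g_j+w_{ij}.
\]
By the method of images $g_j(x,y)=g(\rho)$, where $\rho$ is the length of the shortest path from $x$ to $y$ that meets $\Lambda_j$.

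\subsection{The plane and the wedge}
The function $g$ is positive and decreasing, $\int_0^\infty g(2r)\,dr=\frac1{8k}$, and
\begin{equation}\label{e:g}
g(r)\le(8\pi kr)^{-1/2}e^{-kr}.
\end{equation}
As $kr\to\infty$, the two sides of \eqref{e:g} are asymptotic and $g'(r)\sim-kg(r)$. For fixed points $p\ne p'$,
\begin{equation}\label{e:seg}
\frac{2k\,g(x,p)\,g(x,p')}{g(p,p')}\,dx\ \longrightarrow\ \text{arc length on the segment }[p,p']
\end{equation}
weakly. Indeed, near an interior point of the segment this is a Gaussian integral in the transverse variable. No mass is left over, because by the resolvent identity the total mass is $-\pa_k\log g(p,p')$, which tends to $|p-p'|$. By symmetry, each side of the segment carries half of the measure.

We use the following classical formula \cite{Mac,Ca}. It also follows from the Bessel series for the heat kernel of a wedge by inserting Schl\"afli's integral for $I_\nu$ and taking the Laplace transform.

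\begin{theorem}[Macdonald, Carslaw]
Let $W$ be a wedge of angle $\theta=\pi/\mu<\pi$. Let $x=(r,\phi)$ and $y=(r',\phi')$ in polar coordinates at its vertex, with angles measured from one face. If no number $\phi\pm\phi'+2n\theta$, $n\in\Z$, equals $\pm\pi$, then the Neumann Green's function of $W$ is
\begin{equation}\label{e:wedge}
G_W(x,y)=\sum_\gamma g(|\gamma|)+\int_0^\infty g(r_s)\,a(s)\,ds,
\end{equation}
where
\[
r_s^2=r^2+r'^2+2rr'\cosh s,\qquad
a(s)=-\frac1{2\theta}\sum_{\psi=\pi\pm\phi\pm\phi'}\frac{\sin\mu\psi}{\cosh\mu s-\cos\mu\psi},
\]
the last sum having four terms. Here $\gamma$ runs over the billiard paths in $W$ from $x$ to $y$. There is one for each $\chi=\phi\pm\phi'+2n\theta$ in $(-\pi,\pi)$, and $|\gamma|^2=r^2+r'^2-2rr'\cos\chi$.
\end{theorem}

\begin{lemma}\label{l:bounds}
For $x,y\in W_{ij}$, each of the following kernels is $\lesssim g(\rho)$:
\begin{enumerate}
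\item[(a)] $G_{ij}$, with $\rho=|x-y|$;
\item[(b)] $G_{ij}-G_i$, with $\rho$ the least length of a path from $x$ to $y$ meeting the face $W_{ij}\cap\Lambda_j$;
\item[(c)] $w_{ij}$, with $\rho$ the least length of a path from $x$ to $y$ meeting both $\Lambda_i$ and $\Lambda_j$.
\end{enumerate}
In \textup{(b)} and \textup{(c)}, the gradient in $y$ is $\lesssim kg(\rho)$ when $\dist(y,\Lambda_j)$ is bounded away from $0$.
\end{lemma}

\begin{proof}
By continuity we may assume that \eqref{e:wedge} applies. For $0<\psi<2\pi$ we have $\int_0^\infty\frac{\sin\psi\,ds}{\cosh s-\cos\psi}=\pi-\psi$, so $\int_0^\infty|a|\le2$. The integral in \eqref{e:wedge} is therefore $\lesssim g(r+r')$, and $r+r'$ is the length of a path through the vertex. The number of billiard paths is bounded, which gives (a).

In (b) the subtraction cancels all billiard paths that miss the face on $\Lambda_j$, and in (c) all those that miss either face. A subtracted term $g_i$ is left over only if its path reflects at a point of $\Lambda_i$ outside the wedge. That path then crosses the other face, so it is of the required kind. The same holds for $g_j$ in (c).

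A solution of $(\Delta+k^2)F=0$ in the disc of radius $1/k$ about $y$ satisfies, by rescaling,
\begin{equation}\label{e:grad}
|\nabla F(y)|\lesssim k\sup|F|,
\end{equation}
and $g(\rho)$ changes by a bounded factor when $\rho$ changes by $O(1/k)$. Applied to $G_{ij}-G_i$, extended evenly across $\Lambda_i$, this gives the gradient bound in (b). It applies directly to $w_{ij}$ if the disc misses $\Lambda_i$. Otherwise write $w_{ij}=(G_{ij}-G_i)-g_j$, and note that any path to $y$ can be made to meet $\Lambda_i$ by adding $2/k$ to its length.
\end{proof}

For $i=1,2$ put $U_i=G_{0i}-G_0$. If the angle at $V_i$ is obtuse, put
\[
U_i^\circ(x,y)=D(u_i)\,g(x,V_i)\,g(V_i,y).
\]
The next lemma says that, seen from along the top, an obtuse vertex acts as a point source.

\begin{lemma}\label{l:source}
Suppose the angle at $V_i$ is obtuse, and use polar coordinates at $V_i$ with angles measured from the top. As $\phi,\phi'\to0$ and $kr,kr'\to\infty$,
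\[
U_i=(1+o(1))\,U_i^\circ,\qquad \nabla_yU_i=\nabla_yU_i^\circ+o(kU_i^\circ).
\]
\end{lemma}

\begin{proof}
Here $\mu=1+u_i\in(1,2)$. For small $\phi,\phi'$ the only billiard paths are the two that make up $G_0$, so $U_i$ is the integral in \eqref{e:wedge}. Moreover $a$ is bounded and continuous in $(s,\phi,\phi')$, with value $-\frac2\theta\cot\frac{\mu\pi}2=\frac{D(u_i)}{2\pi}$ at the origin. Put $\kappa=krr'/(r+r')$, which tends to $\infty$. Since $r+r'\le r_s\le(r+r')\cosh\frac s2$,
\[
k(r_s-r-r')=\frac{4krr'\sinh^2(s/2)}{r_s+r+r'}\ge\frac{\kappa s^2}2,
\]
and the ratio of the two sides tends to $1$ uniformly as $s\to0$. Laplace's method gives
\[
U_i\sim\frac{D(u_i)}{2\pi}\,g(r+r')\sqrt{\frac{\pi}{2\kappa}}\sim D(u_i)\,g(r)\,g(r').
\]
For the gradient, apply \eqref{e:grad} to $U_i-U_i^\circ$, extended evenly across $\Lambda_0$.
\end{proof}

\subsection{An approximate Green's function}
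Define
\[
P=G_{01}+G_{02}+G_{31}+G_{32}-\sum_{j=0}^3G_j+g=g+\sum_{j=0}^3g_j+w_{01}+w_{02}+w_{31}+w_{32}.
\]
Let $Q_m$ be the sum of the three terms on the right that carry the index $m$. For example, $Q_1=g_1+w_{01}+w_{31}=U_1+w_{31}$. If $e_i$ and $e_{i'}$ are the sides adjacent to $e_j$, then $P-Q_{3-j}=G_{ij}+G_{i'j}-G_j$, which satisfies the Neumann condition on $e_j$. So, with $\pa_\nu$ the outward normal derivative in $z$,
\[
f(x,z):=-\pa_\nu P(x,z)=-\pa_\nu Q_{3-j}(x,z)\qquad\text{for }z\in e_j .
\]

\begin{lemma}\label{l:var}
Uniformly for $x$ in the interior of $T$,
\[
(G_T-P)(x,x)=\int_{\pa T}P(x,z)f(x,z)\,dz+O\Big(k^{-1}\int_{\pa T}f(x,z)^2\,dz\Big).
\]
\end{lemma}

\begin{proof}
The function $v=(G_T-P)(x,\cdot)\in H^1(T)$ solves $(\Delta+k^2)v=0$ with bounded Neumann data $f$. The vertices do not affect Green's formula, here or later, since functions vanishing near them are dense in $H^1$. Thus
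\[
v(x)=\int_{\pa T}G_Tf=\int_{\pa T}Pf+\mathcal E,\qquad \mathcal E:=\int_{\pa T}vf=\int_T\big(|\nabla v|^2+k^2v^2\big).
\]
The trace inequality gives $\int_{\pa T}v^2\lesssim\int_T(|v||\nabla v|+v^2)\lesssim k^{-1}\mathcal E$. By Cauchy--Schwarz, $\mathcal E^2\lesssim k^{-1}\mathcal E\int_{\pa T}f^2$.
\end{proof}

Integrating over $x$, we obtain $N(k)=I+J_0+J_1+J_2+J_3$, where
\[
I=\int_T(P-g)(x,x)\,dx,\qquad J_j=\int_{e_j}\int_T\big(Pf+O(k^{-1}f^2)\big)\,dx\,dz .
\]
Set
\[
(\tau,M)=\Big(1,\ \frac{D(u_1)D(u_2)}{32\pi}\Big)\ \text{ if }\alpha<\frac\pi2,\qquad
(\tau,M)=\Big(\frac12,\ \frac{D(u_2)\sqrt b}{8\sqrt\pi}\Big)\ \text{ if }\alpha=\frac\pi2,
\]
and let $\omega=k^{-1-\tau}e^{-2kb}$ and $E=g(2h)+\omega$. We shall prove that
\begin{align}
I&=\frac L{8k}+\frac c{k^2}+o(E),\label{e:I}\\
J_0+J_3&=2bh\,g(2h)+o(E),\label{e:Jh}\\
J_1+J_2&=M\omega+o(E).\label{e:Jb}
\end{align}
These imply Proposition \ref{p:key}, because $g(2h)\sim(16\pi kh)^{-1/2}e^{-2kh}$, so that $\omega=o(g(2h))$ if $h\le b$ and $g(2h)=o(\omega)$ if $b<h$.

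\subsection{Discarding long paths}
Lemma \ref{l:bounds} attaches a closed path to each kernel on the diagonal, and to each product of two kernels at $(x,z)$. If this path has length $\ell$, then by \eqref{e:g} the term is at most $e^{-k\ell}$, up to a power of $k$ and an integrable singularity. In all our integrals over unbounded regions, $\ell$ grows linearly at infinity. So a term whose paths all have length at least $2\min(b,h)+\epsilon$, with $\epsilon>0$ fixed, contributes $o(E)$. Likewise, paths longer than $2b+\eta$ contribute $o(\omega)$, where
\[
\eta=k^{-9/10}.
\]

For $i=1,2$, let $\Gamma_i$ be the ray from $V_i$ that contains $e_i$. Let $\rho_i(x,y)$ be the least length of a path from $x$ to $y$ meeting $\Gamma_i$, so that $U_i\lesssim g(\rho_i)$. Let $\Omega_i\supset\Gamma_i$ be the closure of the sector $H_0\setminus W_{0i}$. Since the base angles are not obtuse, $\Omega_1\subset\{X\le0\}$ and $\Omega_2\subset\{X\ge b\}$.

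\begin{lemma}\label{l:geom}
Let $\{i,j\}=\{1,2\}$.
\begin{enumerate}
\item[(a)] There is $\epsilon>0$ such that every closed path meeting $\Omega_j$, $\Lambda_i$ and $\Lambda_3$ has length at least $2\min(b,h)+\epsilon$.
\item[(b)] If $p_1\in\Omega_1$, $p_2\in\Omega_2$ and $|p_1-p_2|\le b+\eta$, then $p_2=V_2+O(\eta)$ and $p_1=(O(\eta),O(\eta^\tau))$.
\item[(c)] Both $\int_{\Omega_j\cap H_3}g(\rho_i(x,x))\,dx$ and $k\int_{e_j}\int_Tg(\rho_i(x,z))^2\,dx\,dz$ are $o(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\Lambda_i$ and $\Lambda_3$ are not parallel, there is a triangle of least perimeter with vertices $z\in\Omega_j$, $p\in\Lambda_i$, $p'\in\Lambda_3$. If $p\notin\Gamma_i$, then $|p-p'|>h$. If $p\in\Gamma_i$, then $|p-z|\ge b$. Since $\beta<\pi/2$, equality forces $\{p,z\}=\{V_1,V_2\}$, and then the triangle is non-degenerate. In all cases the perimeter exceeds $2\min(b,h)$.

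(b) We have $X(p_1)\ge-\eta$ and $X(p_2)\le b+\eta$. On $\Omega_2$ we have $0\le Y\le(X-b)\tan\beta$, which locates $p_2$. The same argument locates $p_1$ if $\alpha<\pi/2$. If $\alpha=\pi/2$, use $|Y(p_1)-Y(p_2)|^2\le(b+\eta)^2-b^2$.

(c) In the first integral we may assume $\dist(x,\Gamma_i)\le b+\eta$. By (b) this set has area $O(\eta^{1+\tau})$, and the integrand is $\lesssim k^{-1/2}e^{-2kb}$. In the second we may assume that some $p\in\Gamma_i$ has $|x-p|+|p-z|\le b+\eta$, and then $|x-p|\le\eta$. By (b) these pairs $(x,z)$ have measure $O(\eta^{2+\tau})$, and $kg(\rho_i)^2\lesssim e^{-2kb}$. Both $k^{-1/2}\eta^{1+\tau}$ and $\eta^{2+\tau}$ are $o(k^{-1-\tau})$.
\end{proof}

\subsection{The three contributions}

\begin{proof}[Proof of \eqref{e:I}]
We have $P-g=g_0+g_3+Q_1+Q_2$. The widths of $T$ at the levels $Y$ and $h-Y$ add up to $b+B$, so
\[
\int_T(g_0+g_3)(x,x)\,dx=(b+B)\int_0^hg(2Y)\,dY=\frac{b+B}{8k}+o(E).
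\]
Let $\{i,j\}=\{1,2\}$. We may integrate $Q_i=U_i+w_{3i}$ over the half-strip $S_i=T\cup(\Omega_j\cap H_3)$ instead of $T$. The error is $o(E)$, by Lemma \ref{l:geom}(c) for $U_i$ and Lemma \ref{l:geom}(a) for $w_{3i}$.

Now write $Q_i=g_i+w_{0i}+w_{3i}$. The slices of $S_i$ parallel to $e_i$ all have length $|e_i|$, so $g_i$ contributes exactly $|e_i|/(8k)$. For $m\in\{0,3\}$ we have $w_{mi}(x,x)\lesssim g(2\sigma)$, where $\sigma$ is the larger of the distances from $x$ to $\Lambda_m$ and $\Lambda_i$. Hence $\int_{W_{mi}}w_{mi}(x,x)\,dx$ converges, and by scaling it is a constant times $k^{-2}$. On $W_{mi}\setminus S_i$ we have $\sigma\ge h$, so this part of the integral is $\lesssim\int_h^\infty g(2\sigma)\,\sigma\,d\sigma=o(E)$.
\end{proof}

\begin{proof}[Proof of \eqref{e:Jh}]
Let $\{j,m\}=\{0,3\}$ and $z\in e_j$. Let $z^*$ be the mirror image of $z$ in $\Lambda_m$, so that $|z-z^*|=2h$. By Lemma \ref{l:bounds}, $P\lesssim g(x,z)$ and $f\lesssim kg(x,z^*)$. The quadratic term in $J_j$ is disposed of by
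\begin{equation}\label{e:sq}
k\int_Tg(x,z^*)^2\,dx\lesssim\int_Te^{-2k|x-z^*|}\,dx\lesssim k^{-1}e^{-2kh}=o(g(2h)).
\end{equation}
By \eqref{e:seg}, the function $\Phi_k(z)=g(2h)^{-1}\int_TPf\,dx$ is bounded uniformly in $z$ and $k$. By dominated convergence it suffices to show that $\Phi_k(z)\to h$ if $0<X(z)<b$, and $\Phi_k(z)\to0$ if $X(z)\notin[0,b]$.

Fix $z$. The shortest closed path through $z$ that meets $\Lambda_m$ is the altitude from $z$, traversed twice. Paths that must also meet a closed set disjoint from this altitude are longer by a fixed amount, and do not affect the limit.

If $X(z)<0$, then $z$ is on the base and $Q_0=(G_{01}-G_1)+w_{02}$. The altitude misses both the face $W_{01}\cap\Lambda_0$ and the line $\Lambda_2$, so $\Phi_k(z)\to0$ by Lemma \ref{l:bounds}. The case $X(z)>b$ is symmetric.

If $0<X(z)<b$, the altitude misses $\Lambda_1$ and $\Lambda_2$, so we may drop every term with an index $1$ or $2$. This replaces $P$ by $2g(x,z)+g(x,z^*)$, and $f$ by
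\[
-\pa_\nu g_m=(1+o(1))\,k\cos\vartheta\;g(x,z^*),
\]
where $\vartheta$ is the angle between $x-z^*$ and $z-z^*$. By \eqref{e:sq} and \eqref{e:seg}, $\Phi_k(z)$ tends to the length of $[z,z^*]\cap T$, which is $h$.
\end{proof}

\begin{proof}[Proof of \eqref{e:Jb}]
\emph{Step 1: reduction to one integral.} On $e_2$ we have
\[
f=-\pa_\nu U_1-\pa_\nu w_{31},\qquad P=G_{02}+U_1+(g_3+w_{31}+w_{32}).
\]
Expand $Pf$ and $k^{-1}f^2$. Every product in which the index $3$ occurs contributes $o(E)$ by Lemma \ref{l:geom}(a), and those quadratic in $U_1$ contribute $o(E)$ by Lemma \ref{l:geom}(c). In the one remaining term we may enlarge $e_2$ to $\Gamma_2$, because $\dist(\Gamma_2\setminus e_2,\Gamma_1)>b$.

For a ray $\Gamma$ with unit normal $n$ pointing toward increasing $X$, put
\[
[F,F']_\Gamma=\int_\Gamma(F\,\pa_nF'-F'\,\pa_nF)\,dz,
\]
where kernels are regarded as functions of $z$ with $x$ fixed. Since $\pa_nG_{02}=0$ on $\Gamma_2$, we have shown that $J_2=\int_T[U_1,G_{02}]_{\Gamma_2}\,dx+o(E)$.

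Now $G_{02}=G_0+U_2$, and $G_0$, $U_1$, $U_2$ all satisfy the Neumann condition on $\Lambda_0$ and decay exponentially. Green's formula in $\Omega_2$, which does not contain $x$, gives $[U_1,G_0]_{\Gamma_2}=0$. Since $U_1$ and $U_2$ are regular at $x$, Green's formula also lets us move $[U_1,U_2]$ from $\Gamma_2$ to the ray $\Sigma=\{X=b/2,\ Y\ge0\}$. Interchanging the legs reverses both the order in the bracket and the normal, so $J_1$ leads to the same expression. Therefore
\begin{equation}\label{e:W}
J_1+J_2=2\int_T[U_1,U_2]_\Sigma\,dx+o(E).
\end{equation}

\emph{Step 2: replacing $U_i$ by $U_i^\circ$.} If $\alpha=\pi/2$ we define $U_1^\circ=U_1$. By images this is $g(-x,z)+g(x',z)$, where $x'$ is the mirror image of $x$ in $\Lambda_1$.

On $T\times\Sigma$ we have $\rho_i\ge b/2$, so the integrand in \eqref{e:W} is $\lesssim e^{-k(\rho_1+\rho_2)}\le e^{-2kb}$. The integrand formed from $U_1^\circ,U_2^\circ$ obeys the same bound, with an extra factor $(k|x-V_i|)^{-1/2}$ for each obtuse vertex. In both integrals we may thus assume $\rho_1+\rho_2\le2b+\eta$. Then there are $p_i\in\Gamma_i$ with
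\[
|x-p_1|+|x-p_2|\le b+\eta,\qquad |z-p_1|+|z-p_2|\le b+\eta,
\]
since each left side is at least $b$. Let $V_i$ be an obtuse vertex, and let $x=(r,\phi)$, $z=(r',\phi')$ as in Lemma \ref{l:source}. By Lemma \ref{l:geom}(b), $|x-p_i|=r+O(\eta)$, while $|x-p_{3-i}|\ge b-r\cos\phi$. The same holds for $z$, so
\[
r(1-\cos\phi)=O(\eta),\qquad r'(1-\cos\phi')=O(\eta).
\]
In particular $Y(z)=O(\eta^{1/2})$. The region $r\le k^{-4/5}$ therefore contributes
\[
O(k^{-8/5}\eta^{1/2}e^{-2kb})=O(k^{-41/20}e^{-2kb})=o(\omega)
\]
to either integral, and we discard it.

On what remains, $kr,kr'\to\infty$ and $\phi,\phi'\to0$ uniformly at each obtuse vertex, so Lemma \ref{l:source} applies. Since $Y(x),Y(z)\to0$ there, we also have $\pa_nU_1^\circ\sim-kU_1^\circ$ and $\pa_nU_2^\circ\sim kU_2^\circ$. Both integrands are thus uniformly asymptotic to the positive function $2kU_1^\circ U_2^\circ$, and
\[
J_1+J_2=(2+o(1))\int_T[U_1^\circ,U_2^\circ]_\Sigma\,dx+o(E).
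\]

\emph{Step 3: evaluation.} Both $U_i^\circ(x,\cdot)$ are even in $Y$. In the half-plane $X>b/2$ the first is a regular solution and the second is a multiple of $g(V_2,\cdot)$. Green's representation formula gives
\[
2\,[U_1^\circ,U_2^\circ]_\Sigma=D(u_2)\,g(x,V_2)\,U_1^\circ(x,V_2).
\]
We integrate over $T$ using \eqref{e:seg}. The trapezoid lies on one side of the top, so it receives the mass $b/2$ in the limit. If $\alpha<\pi/2$ we get
\[
D(u_1)D(u_2)\,g(b)\int_Tg(x,V_1)\,g(x,V_2)\,dx\sim D(u_1)D(u_2)\,\frac{b\,g(b)^2}{4k}\sim M\omega .
\]
If $\alpha=\pi/2$, then $U_1^\circ(x,V_2)=2g(x,-V_2)$, and we get
\[
2D(u_2)\int_Tg(x,-V_2)\,g(x,V_2)\,dx\sim D(u_2)\,\frac{b\,g(2b)}{2k}\sim M\omega .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proofmain}

Two elementary facts remain. Both are due to \cite{HLR1}, where the variable $\pi u$ also appears; we include short proofs.

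\begin{prop}\label{p:h}
A non-rectangular trapezoid is determined up to congruence by $A$, $L$, $b$ and $h$.
\end{prop}

\begin{prop}\label{p:b}
If $\alpha<\pi/2$, then $q$ and $D(u_1)D(u_2)$ determine $\alpha$ and $\beta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{p:heat} the spectrum gives $A$, $L$ and $q$. We have $q=4$ exactly when $T$ is a rectangle, and a rectangle is determined by $A$ and $L$. Otherwise Corollary \ref{c:inv} tells us which case of Proposition \ref{p:key} holds.

In the first case we know $b$ and $h$, and Proposition \ref{p:h} applies. In the second, $u_1=1$, so $q$ determines $u_2$. In the third, Proposition \ref{p:b} gives the angles. So in the last two cases we know $b$, $\alpha$ and $\beta$. The area $A=bh+\frac12h^2(\cot\alpha+\cot\beta)$ is strictly increasing in $h$, so it determines $h$, and hence $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:h}]
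The base is $B=2A/h-b$. Remove the rectangle $0\le X\le b$ from $T$ and slide the remaining pieces together. The result is a triangle with base $B-b$, height $h$ and base angles $\alpha,\beta$, whose other two sides have total length $L-B-b$. Its apex lies at height $h$ on a known ellipse with foci at the ends of the base. There are at most two such points, and they are mirror images. This determines $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:b}]
The variable $\xi=u+1/u$ is strictly decreasing in $u\in(0,1)$. Write $\log D(u)=\Psi(\xi)$. Then
\[
-\Psi'(\xi)=\frac{u^2}{1-u^2}\Big(\frac1{1+u}+\frac{\pi}{\sin\pi u}\Big)=\frac{u}{1-u^2}\Big(\frac u{1+u}+\frac{\pi u}{\sin\pi u}\Big).
\]
Each of the last three fractions is positive and strictly increasing in $u$, so $\Psi$ is strictly convex. With $\xi_1+\xi_2=q$ fixed, the sum $\Psi(\xi_1)+\Psi(\xi_2)$ is therefore strictly increasing in $\xi_2-\xi_1\ge0$. Its value determines $\xi_1$ and $\xi_2$, and so $\alpha$ and $\beta$.
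\end{proof}

\begin{thebibliography}{99}

\bibitem{vdBS} M. van den Berg and S. Srisatkunarajah, \emph{Heat equation for a region in $\R^2$ with a polygonal boundary}, J. London Math. Soc. (2) \textbf{37} (1988), 119--127.

\bibitem{BH} M. V. Berry and C. J. Howls, \emph{High orders of the Weyl expansion for quantum billiards: resurgence of periodic orbits, and the Stokes phenomenon}, Proc. Roy. Soc. London A \textbf{447} (1994), 527--555.

\bibitem{Ca} H. S. Carslaw, \emph{Diffraction of waves by a wedge of any angle}, Proc. London Math. Soc. (2) \textbf{18} (1920), 291--306.

\bibitem{CT} J. Cheeger and M. Taylor, \emph{On the diffraction of waves by conical singularities I, II}, Comm. Pure Appl. Math. \textbf{35} (1982), 275--331, 487--529.

\bibitem{Du} C. Durso, \emph{On the inverse spectral problem for polygonal domains}, Ph.D. thesis, MIT, 1988.

\bibitem{GWW} C. Gordon, D. Webb and S. Wolpert, \emph{Isospectral plane domains and surfaces via Riemannian orbifolds}, Invent. Math. \textbf{110} (1992), 1--22.

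\bibitem{GM} D. Grieser and S. Maronna, \emph{Hearing the shape of a triangle}, Notices Amer. Math. Soc. \textbf{60} (2013), 1440--1447.

\bibitem{HLR1} H. Hezari, Z. Lu and J. Rowlett, \emph{The Neumann isospectral problem for trapezoids}, Ann. Henri Poincar\'e \textbf{18} (2017), 3759--3792; arXiv:1601.00774.

\bibitem{HLR2} H. Hezari, Z. Lu and J. Rowlett, \emph{The Dirichlet isospectral problem for trapezoids}, J. Math. Phys. \textbf{62} (2021), 051511; arXiv:2009.00714.

\bibitem{Hi} L. Hillairet, \emph{Contribution of periodic diffractive geodesics}, J. Funct. Anal. \textbf{226} (2005), 48--89.

\bibitem{Ka} M. Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly \textbf{73} (1966), no.~4, part II, 1--23.

\bibitem{LR} Z. Lu and J. Rowlett, \emph{The sound of symmetry}, Amer. Math. Monthly \textbf{122} (2015), 815--835.

\bibitem{Mac} H. M. Macdonald, \emph{A class of diffraction problems}, Proc. London Math. Soc. (2) \textbf{14} (1915), 410--427.

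\bibitem{Ma} G. M{\aa}rdby, \emph{Beyond three terms: exponential bounds in the Neumann heat trace of polygons}, arXiv:2606.04937.

\bibitem{MR} G. M{\aa}rdby and J. Rowlett, \emph{Spectral invariants of integrable polygons}, arXiv:2409.14391.

\bibitem{NRS} M. Nursultanov, J. Rowlett and D. Sher, \emph{The heat kernel on curvilinear polygonal domains in surfaces}, Ann. Math. Qu\'ebec \textbf{49} (2025); arXiv:1905.00259.

\bibitem{SW} K. Stewartson and R. T. Waechter, \emph{On hearing the shape of a drum: further results}, Proc. Cambridge Philos. Soc. \textbf{69} (1971), 353--363.

\end{thebibliography}

\end{document}
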